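\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\FQ}{\mathrm{FQ}}

\begin{document}
\title[Finite quotients of linear and residually finite groups]{Computability of Finite Quotients of Linear Groups and of Residually Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rauzy showed that, for finitely generated residually finite groups, solvability of the word problem and computability of the finite quotients are independent properties. We give sharp forms of this result. All finitely generated solvable subgroups of $\GL_n(K)$ have computable finite quotients if and only if $n\le3$ or $K$ is algebraic over its prime field. Without solvability, and for $n\ge4$, the condition is that $K$ be algebraic over a finite field; $\GL_3(\mathbb C)$ also contains a counterexample. For right-angled Artin groups the condition is coherence. Finally, we characterize the pairs of sets that occur, up to conjunctive equivalence, as the word problem and the set of finite quotients of a residually finite group.
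\end{abstract}
\maketitle

\section*{Introduction}

McKinsey's algorithm solves the word problem of a finitely presented residually finite group by two simultaneous searches, one through the consequences of the relations and one through the finite quotients. When the group is not finitely presented, either search may become impossible. Rauzy \cite{R} studied the second one.

\begin{defn}
Let $G$ be a group with a finite generating set $S$. We write $\WP(G)$ for the set of words in $S^{\pm1}$ that are trivial in $G$. We write $\FQ(G)$ for the set of pairs $(F,f)$, where $F$ is a finite group given by its multiplication table and $f\colon S\to F$ extends to a morphism $G\to F$. The group $G$ has \emph{computable finite quotients} (CFQ) if $\FQ(G)$ is recursive.
\end{defn}

The main result of \cite{R} is that a finitely generated residually finite group can have solvable word problem without CFQ, and CFQ without solvable word problem. The examples are Dyson's doubles of the lamplighter group \cite{Dy}. Darbinyan \cite{Da} later built a conjugacy separable group of derived length $3$ with solvable word problem and unsolvable conjugacy problem; such a group cannot have CFQ. He also realized every recursively enumerable (re) degree by a depth function. Vandeputte \cite{V} studied related questions for central quotients of Hall's group.

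Rauzy asked whether CFQ can fail in a finitely generated subgroup of a finitely presented residually finite group. Dong and Rauzy \cite{DR} showed that no single algorithm lists the finite quotients of all finitely generated linear groups, and asked whether CFQ can fail for one such group. These groups are residually finite and have solvable word problem, so an example strengthens the first half of Rauzy's result. Our aim is to find exactly where the examples begin. For solvable groups we obtain a complete answer.

\begin{thm}\label{thm:solv}
Let $K$ be a field and $n\ge1$. Every finitely generated virtually solvable subgroup of $\GL_n(K)$ has CFQ if and only if $n\le3$ or $K$ is algebraic over its prime field.

If $K$ is not algebraic over its prime field, then $\GL_4(K)$ contains a finitely generated center-by-metabelian group $G$ such that the complement of $\FQ(G)$ is a many-one complete re set.
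\end{thm}

Finitely generated metabelian groups have CFQ \cite[\S2.2]{R}. So the derived length of the example is minimal, as are its dimension and its field. Other constructions apply to groups that are not solvable.

\begin{thm}\label{thm:raag}
All finitely generated subgroups of a right-angled Artin group have CFQ if and only if its defining graph has no induced cycle of length at least $4$.
\end{thm}

\begin{cor}\label{cor:linear}
For $n\ge4$, all finitely generated subgroups of $\GL_n(K)$ have CFQ if and only if $K$ is algebraic over a finite field. If $K$ has characteristic $0$ and transcendence degree at least $3$, then $\GL_3(K)$ has a finitely generated subgroup without CFQ.
\end{cor}

For non-solvable groups, we do not settle dimension $2$, nor dimension $3$ over the remaining fields (Problem \ref{pb}).

The second half of Rauzy's result has no linear version. We strengthen both halves together by describing all possible pairs $(\WP(G),\FQ(G))$. Below, $\overline X$ is the complement of $X$, $\le_e$ is enumeration reducibility and $\equiv_c$ is conjunctive equivalence, which is finer than Turing equivalence.

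\begin{thm}\label{thm:pairs}
For $X,Y\subseteq\N$, the following are equivalent.
\begin{enumerate}
\item Some finitely generated residually finite group $G$ satisfies $\WP(G)\equiv_cX$ and $\FQ(G)\equiv_cY$.
\item $\overline X\le_eY$ and $\overline Y\le_eX$.
\end{enumerate}
The group in (1) can be chosen $3$-generated and center-by-metabelian.
\end{thm}

Rauzy's two theorems follow by taking one of $X,Y$ recursive and the other co-re but not recursive.

\begin{cor}\label{cor:degrees}
Consider the pairs $(\mathbf a,\mathbf b)$ of Turing degrees of $\WP(G)$ and $\FQ(G)$, for $G$ finitely generated and residually finite.
\begin{enumerate}
\item Every pair of re degrees occurs.
\item Recursively presented groups give exactly the pairs of re degrees with $\mathbf a\le\mathbf b$.
\item Two comparable degrees occur, in either order, if and only if the larger is re relative to the smaller.
\end{enumerate}
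\end{cor}

The first section collects definitions and basic facts. The second proves the positive half of Theorem \ref{thm:solv}. The third proves its negative half and Theorem \ref{thm:pairs}, using quotients of groups introduced by Hall \cite{Ha}. The last section deals with right-angled Artin groups. Earlier ideas are credited where they are used.

\section{CFQ groups}

\subsection{Reductions}
We write $X\le_eY$ if there is an re set $\Phi$ of pairs $(x,D)$, with $D$ finite, such that $x\in X$ if and only if $(x,D)\in\Phi$ for some $D\subseteq Y$. We write $X\le_cY$ if there is an algorithm which, on input $x$, either correctly declares that $x\notin X$, or outputs a finite set $D$ such that $x\in X\Leftrightarrow D\subseteq Y$. The relation $X\le_cY$ implies $X\le_TY$, $X\le_eY$ and $\overline X\le_e\overline Y$. Changing the generating set replaces $\WP(G)$ and $\FQ(G)$ by $\equiv_c$-equivalent sets; see the argument of \cite[\S1.1]{R}.

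\begin{prop}\label{prop:constraints}
For every finitely generated group $G$ we have $\overline{\FQ(G)}\le_e\WP(G)$. If $G$ is residually finite, then also $\overline{\WP(G)}\le_e\FQ(G)$.
\end{prop}
\begin{proof}
A map $f$ fails to extend exactly when $f(w)\ne1$ for some $w\in\WP(G)$. In a residually finite group, a word $w$ is non-trivial exactly when $f(w)\ne1$ for some $(F,f)\in\FQ(G)$.
\end{proof}

\subsection{Basic properties}
An \emph{identity with constants} over $G$ is a word $w(y_1,\dots,y_k)$ in variables and elements of $G$. To \emph{impose} it is to factor out the normal closure of its values on $G^k$. A relation is the case $k=0$. The next lemma slightly extends \cite[\S2.2]{R}.

\begin{lem}\label{lem:basic}
CFQ is preserved by imposing finitely many identities with constants, and by passing from a normal subgroup of finite index to the whole group.
\end{lem}
\begin{proof}
A morphism $f$ from $G$ to a finite group kills the values of $w$ if and only if $w$, with its constants replaced by their images, vanishes on the finite set $f(G)^k$. This can be tested.

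If $G_0$ is normal of finite index in $G$, then $G$ is obtained by adding finitely many relations to the free product of $G_0$ with a free group of finite rank. This free product has CFQ when $G_0$ does.
\end{proof}

\section{Examples of groups with CFQ}

\begin{prop}\label{prop:positive}
Let $G\le\GL_n(K)$ be finitely generated and virtually solvable. If $K$ is algebraic over its prime field, or if $n\le3$, then $G$ has CFQ.
\end{prop}
\begin{proof}
We may assume that $K$ is algebraically closed and that $n\ge3$. By the Lie--Kolchin--Mal'cev theorem \cite{LR} and Lemma \ref{lem:basic}, we may assume that $G$ is upper triangular. Then $G'$ is nilpotent of class at most $n-1$.

Finitely generated metabelian groups satisfy the maximal condition on normal subgroups \cite{Ha}. So finitely many relations of $G$ define $G/G''$ in the metabelian variety. Let $\tilde G$ be the group on the generators of $G$ defined by these relations and by the law
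\[
[[y_1,y_2],[y_3,y_4],\dots,[y_{2n-1},y_{2n}]]=1 .
\]
Then $\tilde G$ has CFQ, and $\tilde G'$ is nilpotent of class at most $n-1$. The kernel $D$ of $\tilde G\to G$ lies in $\tilde G''$. Put $M=\tilde G'/\tilde G''=G'/G''$.

\emph{Suppose that $K$ is algebraic over its prime field.} In positive characteristic $G$ is finite. In characteristic $0$ its entries lie in a ring $\mathcal O[1/m]$, with $\mathcal O$ the ring of integers of a number field. The additive group of this ring is minimax, so $G'$ and $M$ are minimax. A nilpotent group with minimax abelianization is minimax \cite{LR}, so $\tilde G'$ and $D$ are minimax. Hence $D/D'$ has a finitely generated subgroup with divisible quotient.

Kill in $\tilde G$ finitely many elements of $D$ whose images generate this subgroup. The resulting group $G_1$ has CFQ. The kernel of $G_1\to G$ is nilpotent with divisible abelianization, so it has no non-trivial finite quotient. Therefore $\FQ(G)=\FQ(G_1)$.

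\emph{Suppose that $n=3$.} The group $M$ is a finitely generated module over $\Lambda=\Z[G/G']$. Commutation gives a surjection $\kappa\colon M\otimes_\Z M\to\tilde G''$. The image of $\kappa(m\otimes m')$ in $G$ is the elementary matrix with $(1,3)$ entry
\[
\omega(m\otimes m')=m_{12}m'_{23}-m_{23}m'_{12}.
\]
Thus $D=\kappa(\ker\omega)$. There are ring morphisms $\chi,\psi\colon\Lambda\to K$ with $(gm)_{12}=\chi(g)m_{12}$ and $(gm)_{23}=\psi(g)m_{23}$.

Let $\Sigma\subseteq\Lambda\otimes\Lambda$ be the subring fixed by the exchange of the factors. The morphisms $\chi\otimes\psi$ and $\psi\otimes\chi$ to $K$ agree on $\Sigma$, so $\ker\omega$ is a $\Sigma$-submodule of $M\otimes M$. By Noether's theorem on invariants of finite groups, $\Sigma$ is Noetherian and $\Lambda\otimes\Lambda$ is a finite $\Sigma$-module. So $\ker\omega$ is generated over $\Sigma$ by finitely many elements $\xi=\sum_im_i\otimes m_i'$.

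As an abelian group, $\Sigma$ is spanned by the elements $g\otimes g$ and $g\otimes h+h\otimes g$, with $g,h\in G/G'$. Lift the $m_i,m_i'$ to $\tilde G'$ and write ${}^gm=gmg^{-1}$. Then $D$ is generated by the elements
\[
\prod_i[{}^gm_i,{}^gm_i'],\qquad\prod_i[{}^gm_i,{}^hm_i'][{}^hm_i,{}^gm_i']\qquad(g,h\in\tilde G),
\]
for the finitely many $\xi$. So $G$ is obtained from $\tilde G$ by imposing finitely many identities with constants.
\end{proof}

\section{Main unsolvability results}

\subsection{Hall's groups}
Let $R$ be $\Z[t^{\pm1}]$ or $\F_2[t^{\pm1}]$, and let $m\ge1$. Let $H_m(R)$ be the set $\Z\times R^m\times R\times R^m$ with the product
\[
(k,a,b,z)(k',a',b',z')=(k+k',\ at^{k'}+a',\ b+t^kb',\ z+z'+ab').
\]
This is a variant of Hall's center-by-metabelian group \cite{Ha}. The elements $(0,0,0,z)$ form a central subgroup with metabelian quotient. The commutator of $(0,a,0,0)$ and $(0,0,b,0)$ is $(0,0,0,ab)$. The group is generated by $(1,0,0,0)$, $(0,0,1,0)$ and the $m$ elements $(0,a,0,0)$ with $a$ a standard basis vector.

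Fix a prime $p$, with $p=2$ if $R=\F_2[t^{\pm1}]$, and put $R_n=R/(p,t^n-1)$. An additive map $\lambda\colon R^m\to\F_p$ is \emph{periodic}, of period $n\ge1$, if it vanishes on $(t^n-1)R^m$. It then defines a representation on the finite space $\F_p\oplus R_n\oplus\F_p$:
\[
\rho_\lambda(k,a,b,z)=\begin{pmatrix}1&\lambda(a\,\cdot)&\lambda(z)\\0&t^k&b\\0&0&1\end{pmatrix},
\]
where $\lambda(a\,\cdot)$ is the form $r\mapsto\lambda(ar)$ on $R_n$.

\begin{prop}\label{prop:linear}
Let $R=\Z[t^{\pm1}]$ and let $K$ be a field of characteristic $0$ or $p$. Let $\alpha,\beta\in K^\times$, with $\alpha$ transcendental over the prime field, and let $u,v\in K^m$. For $f\in R^m$ put
\[
L_1(f)=\sum_ju_jf_j(\alpha),\qquad L_2(f)=\sum_jv_jf_j(\beta),\qquad L=L_1+L_2 .
\]
Then
\[
\rho(k,a,b,z)=\begin{pmatrix}1&L_1(a)&L_2(a)&L(z)\\0&\alpha^k&0&b(\alpha)\\0&0&\beta^k&b(\beta)\\0&0&0&1\end{pmatrix}
\]
is a morphism $H_m(R)\to\GL_4(K)$. For periodic $\lambda$, the morphism $\rho_\lambda$ factors through $\rho$ if and only if $\lambda(\ker L)=0$.
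\end{prop}
\begin{proof}
The first claim follows from $L_1(ab)=L_1(a)b(\alpha)$ and $L_2(ab)=L_2(a)b(\beta)$. The elements $(0,0,0,z)$ show that the condition on $\lambda$ is necessary. Conversely, assume it, and let $\rho(k,a,b,z)=1$. Then $k=0$, $b\in pR$ and $z\in\ker L$. Also $L_1(a)=L_2(a)=0$, so $aR\subseteq\ker L$. Hence $\rho_\lambda(k,a,b,z)=1$.
\end{proof}

For the next statement, let $R=\F_2[t^{\pm1}]$ and $H=H_1(R)$. Let $V\cong R$ be the central subgroup $\{(0,0,0,z)\}$, and let $V^*$ be the space of periodic forms on $V$. The pairing between $V$ and $V^*$ is computable and non-degenerate. Orthogonals are taken for this pairing.

\begin{prop}\label{prop:central}
Let $U$ be a subspace of $V$ and $G=H/U$. Then $\WP(G)\equiv_cU$ and $\FQ(G)\equiv_cU^\perp$. If $U^{\perp\perp}=U$, then $G$ is residually finite.
\end{prop}
\begin{proof}
Words can be evaluated in $H$, and elements of $V$ can be written as words. This gives $\WP(G)\equiv_cU$. A form $\lambda$ lies in $U^\perp$ exactly when $\rho_\lambda$ factors through $G$, so $U^\perp\le_c\FQ(G)$.

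Let $\bar H_n$ be the finite quotient of $H$ obtained by reducing $k$ modulo $n$ and $a,b,z$ modulo $t^n-1$. Taking commutators with the other generators shows that the kernel is the normal closure of $(n,0,0,0)$. Given $(F,f)$, let $n$ be the order of $f(1,0,0,0)$. Then $f$ extends to $H$ if and only if it extends to $\bar H_n$, which we can decide. If it does, we compute its restriction to $V$. This is a map to an elementary abelian $2$-group, whose coordinates are forms of period $n$. The map $f$ extends to $G$ exactly when all these forms lie in $U^\perp$. So $\FQ(G)\le_cU^\perp$.

An element of $H\setminus V$ survives in the quotient of some $\bar H_n$ by the image of $V$. An element of $V\setminus U^{\perp\perp}$ survives under $\rho_\lambda$ for some $\lambda\in U^\perp$. This proves the last claim.
\end{proof}

It remains to build a map $L$ and a subspace $U$ with suitable properties.

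\subsection{Building an equation with prescribed solutions}\label{sec:equation}
Simulating register machines in solvable groups is an idea of Kharlampovich; see \cite{KMS}. The difficulty here is that Proposition \ref{prop:linear} offers one variable and one substitution. We store the registers in the base $p$ digits of exponents.

Let $W$ be the set of primes $p_k$ such that the $k$-th Turing machine halts. We describe a machine with $d$ registers by a finite set of states and a finite set of instructions $I=(s_I,s_I',\delta_I,\delta_I',Z_I)$. Here $s_I,s'_I$ are states, $\delta_I,\delta_I'\in\N^d$ and $Z_I\subseteq\{1,\dots,d\}$. The \emph{configuration graph} has vertices $(s,y)$, with $y\in\N^d$. It has an edge
\[
(s_I,y+\delta_I)\longrightarrow(s_I',y+\delta_I')
\]
for each $I$ and each $y\in\N^d$ vanishing on $Z_I$. Let $\varepsilon_1,\dots,\varepsilon_d$ be the unit vectors.

\begin{lem}\label{lem:machine}
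There is a machine with an initial state $s_0$ and a halting state $s_h$ such that the configurations $c_i=(s_0,i\varepsilon_1)$, $i\in\N$, satisfy the following.
\begin{enumerate}
\item They lie in distinct connected components of the undirected graph.
\item If $i\in W$, a directed path leads from $c_i$ to a configuration of state $s_h$.
\item If $i\notin W$, the component of $c_i$ has no configuration of state $s_h$.
\end{enumerate}
\end{lem}
\begin{proof}
By \cite{Min} there is a deterministic register machine whose halting set is $W$. Let it use the registers $3,\dots,d$, with input in register $3$ and initial state $s_1$. Add a state $s_0$ and the instructions $(s_0,s_0,\varepsilon_1,\varepsilon_2+\varepsilon_3,\emptyset)$ and $(s_0,s_1,0,0,\{1\})$. Then (2) holds. The quantity $y_1+y_2$ is constant along edges, which gives (1). By determinism, either both ends of an edge lead to $s_h$ or neither does, which gives (3).
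\end{proof}

Put
\[
w=p^2,\quad q=w^d,\quad N=q(q-1)^2,\quad\varphi=x+x^q,\quad n_0=1+w+\dots+w^{d-1}.
\]
For $y\in\N^d$, let $[y]\in\F_p[x]$ be the monomial with exponent $\sum_lw^{l-1}q^{y_l}$. These monomials are distinct; let $E$ be their span. The exponent of $[y]$ is congruent to $\sum_{l:\,y_l=0}w^{l-1}$ modulo $q$. So its residue modulo $N$ tells which registers are zero.

We use the following linear operators on $\F_p[x]$. The substitution $\sigma$ sends $f$ to $f\circ\varphi$. For $0\le\nu<N$, the projection $\pi_\nu$ keeps the monomials with exponent congruent to $\nu$ modulo $N$. For $r\in\Z/(q-1)$, put
\[
\sigma_r(x^n)=\sum_{k\equiv r\ (\mathrm{mod}\ q-1)}\binom nkx^{n+(q-1)k}.
\]
This is the sum of the $\pi_{\nu'}\sigma\pi_\nu$ over the pairs with $\nu'\equiv\nu+(q-1)r$ modulo $(q-1)^2$.

Let $\Omega\subseteq\Z/(q-1)$ be the set of subset sums of $1,w,\dots,w^{d-1}$. These sums are distinct integers smaller than $q-1$. From
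\[
\sigma[y]=\prod_l\bigl(x^{w^{l-1}q^{y_l}}+x^{w^{l-1}q^{y_l+1}}\bigr)
\]
we get $\sigma_r[y]=0$ for $r\notin\Omega$. We also see that the operator $\Theta_l=\sigma_{w^{l-1}}$ increments a register:
\[
\Theta_l[y]=[y+\varepsilon_l].
\]
The key point is that linear equations in these operators define $E$.

\begin{lem}\label{lem:E}
A polynomial $f\in\F_p[x]$ lies in $E$ if and only if all its exponents are congruent to $n_0$ modulo $q-1$, and $\sigma_rf=0$ for all $r\notin\Omega$.
\end{lem}
\begin{proof}
Elements of $E$ satisfy these conditions. Let $f\ne0$ satisfy them. Let $x^n$ be a monomial of $f$ for which the base $p$ digit sum $h$ of $n$ is maximal; note that $h\ge1$. We show that $x^n\in E$. The lemma then follows by induction on the number of monomials.

For a polynomial $g$, put
\[
\Delta g=\sum_{J\subseteq\{1,\dots,h\}}(-1)^{h-|J|}\,g\Bigl(\sum_{i\in J}X_i\Bigr).
\]
This is the sum of the terms of $g(X_1+\dots+X_h)$ in which every $X_i$ occurs. A multinomial coefficient is non-zero modulo $p$ exactly when its lower entries add without carries. So all monomials of $\Delta f$ have the form $\prod_iX_i^{p^{k_i}}$. Distinct monomials of $f$ contribute in distinct total degrees. Hence $\Delta f$ contains such a monomial with $\sum_ip^{k_i}=n$. Let $j_i\in\{0,\dots,2d-1\}$ be the residue of this $k_i$ modulo $2d$.

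Sort the monomials of $\Delta f$ by the residues of their $k_i$ modulo $2d$. Identify the span over $\F_q$ of the monomials $\prod_iX_i^{p^{j_i}q^{y_i}}$ with $\F_q[T_1,\dots,T_h]$, by sending such a monomial to $\prod_iT_i^{y_i}$. The component $P$ of $\Delta f$ in this space is non-zero.

For $c\in\F_q^\times$ the polynomial $\varphi_c=x+cx^q$ is additive. So $\Delta(f\circ\varphi_c)$ is obtained from $\Delta f$ by substituting $\varphi_c(X_i)$ for each $X_i$. Its component in our space is therefore
\[
P\cdot\prod_{i=1}^h\bigl(1+c^{p^{j_i}}T_i\bigr).
\]
On the other hand, $f\circ\varphi_c=\sum_{r\in\Omega}c^r\sigma_rf$. The characters $c\mapsto c^r$ of $\F_q^\times$ are linearly independent, and the polynomial ring is a domain. It follows that every subset sum of $p^{j_1},\dots,p^{j_h}$ lies in $\Omega$ modulo $q-1$.

The elements of $\Omega$ have base $w$ digits $0$ and $1$. Subsets of size one show that each $p^{j_i}$ is a power of $w$. Subsets of size two show that these powers are distinct, since $2w^{l-1}<q-1$ has the digit $2$. Their sum is congruent to $n$, hence to $n_0$, so each of $1,w,\dots,w^{d-1}$ occurs. Thus $x^n=[y]$ for some $y$.
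\end{proof}

\begin{lem}\label{lem:L}
Let $K$ be a field that is not algebraic over its prime field. Let $p$ be its characteristic, or $p=2$ in characteristic $0$. There are $m,\alpha,\beta,u,v$ as in Proposition \ref{prop:linear}, and periodic maps $\lambda_\ell$ computable from the prime $\ell$, such that $\lambda_\ell(\ker L)=0$ if and only if $\ell\notin W$.
\end{lem}
\begin{proof}
\emph{Step 1: the machine as a linear system.} Take unknowns $g$ and $g_I$ in $\F_p[x]$, one $g_I$ for each instruction. Require that $g$ lie in the span of the $[i\varepsilon_1]$, and that $g_I$ lie in the span of the $[y]$ with $y$ vanishing on $Z_I$. By Lemma \ref{lem:E}, these conditions are linear equations in the $\sigma_r$ and the $\pi_\nu$. For each state $s\ne s_h$, add the equation
\[
\mathbf 1_{s=s_0}\,g+\sum_{I:\,s_I'=s}\Theta^{\delta_I'}g_I=\sum_{I:\,s_I=s}\Theta^{\delta_I}g_I ,
\]
where $\Theta^\delta=\prod_l\Theta_l^{\delta_l}$.

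A solution is a finitely supported $\F_p$-valued flow on the configuration graph. It is fed at the $c_i$ by the coefficients of $g$, and it is conserved at every configuration whose state is not $s_h$. For $i\in W$, the halting path gives a solution with $g=[i\varepsilon_1]$. For $i\notin W$, sum the conservation equations over the component of $c_i$. By Lemma \ref{lem:machine}, this shows that the coefficient of $[i\varepsilon_1]$ in $g$ is zero. So the possible values of $g$ form the space
\[
E_W=\operatorname{span}\{[i\varepsilon_1]:i\in W\}.
\]

\emph{Step 2: Laurent polynomials.} Introduce a new unknown for each intermediate expression, and use $\sum_\nu\pi_\nu=\mathrm{id}$. We get a system in unknowns $g_0=g,g_1,g_2,\dots$ in which each equation is an $\F_p$-linear combination of terms $\pi_\nu g_j$ and $\sigma\pi_\nu g_j$. Write $g_j=\sum_\nu x^\nu f_{j\nu}(x^N)$ with $f_{j\nu}\in\F_p[t]$. These terms become
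\[
x^\nu f_{j\nu}(x^N)\qquad\text{and}\qquad\varphi^\nu f_{j\nu}(\varphi^N).
\]
Now let the $f_{j\nu}$ range over $\F_p[t^{\pm1}]$. Add unknowns $f'_{j\nu}\in\F_p[t^{\pm1}]$ and the equations
\[
\sum_\nu\varphi^\nu f_{j\nu}(\varphi^N)=\sum_\nu x^\nu f_{j\nu}'(x^N).
\]
They say that $g_j\circ\varphi$ is a Laurent polynomial. As $\varphi$ has a non-zero root in $\overline{\F}_p$, this holds exactly when $g_j$ is a polynomial. So the possible values of $g$ have not changed. After renaming the unknowns, the system consists of $M$ equations in $\F_p[x,\varphi^{-1}]$ of the form
\begin{equation}\label{eq:system}
\sum_j\bigl(u_{\mu j}(x)f_j(x^N)+v_{\mu j}(x)f_j(\varphi^N)\bigr)=0\qquad(0\le\mu<M),
\end{equation}
with $u_{\mu j},v_{\mu j}\in\F_p[x]$.

\emph{Step 3: a single equation in $K$.} Let $R=\Z[t^{\pm1}]$ and $A=\Z[x,\varphi^{-1}]$; note that $x^{-1}\in A$. Since $\varphi^N$ is monic of degree $qN$, we have $A=\bigoplus_{0\le i<qN}x^i\,\Z[\varphi^{\pm N}]$. Lift the coefficients of \eqref{eq:system} to $\Z[x]$, and let the unknowns range over $R$. Add to the $\mu$-th left-hand side the term
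\[
p\sum_{0\le i<qN}x^ih_{\mu i}(\varphi^N),
\]
with new unknowns $h_{\mu i}\in R$. This term ranges over all of $pA$. So, whether the new system is read in $A$ or in $A/pA$, a tuple $(f_j)$ extends to a solution exactly when its reduction modulo $p$ solves \eqref{eq:system}.

Choose $\xi\in K$ transcendental over the prime field and put $x=\xi^M$. This embeds $A$ or $A/pA$ in $K$, and $1,\xi,\dots,\xi^{M-1}$ are linearly independent over the image. Let $L$ be the sum over $\mu$ of $\xi^\mu$ times the $\mu$-th left-hand side. It has the form required by Proposition \ref{prop:linear}, with $\alpha=x^N$, $\beta=\varphi^N$ and $m$ the number of unknowns. Its kernel is the set of solutions.

\emph{Step 4: the periodic maps.} Let $\gamma\colon R^m\to\F_p[x^{\pm1}]$ be the map that recovers $g=\sum_\nu x^\nu f_{0\nu}(x^N)$ modulo $p$. Then $\gamma(\ker L)=E_W$ and $\gamma(tf)=x^N\gamma(f)$. Let $\lambda_\ell(f)$ be the sum of the coefficients of $\gamma(f)$ at the exponents congruent to $n_0$ modulo $q^\ell-1$. This map has period $q^\ell-1$.

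The exponent of $[i\varepsilon_1]$ is $q^i+n_0-1$, which is congruent to $n_0$ exactly when $\ell$ divides $i$. As $W$ consists of primes, $\lambda_\ell(\ker L)=0$ if and only if $\ell\notin W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:solv}]
The positive half is Proposition \ref{prop:positive}. For the other half, take $L$ from Lemma \ref{lem:L} and let $G\le\GL_4(K)$ be the image of $\rho$. This group is finitely generated and center-by-metabelian. By Proposition \ref{prop:linear}, the values of $\rho_{\lambda_\ell}$ on the generators define a morphism from $G$ if and only if $\ell\notin W$. So the halting problem many-one reduces to $\overline{\FQ(G)}$. This set is re by Proposition \ref{prop:constraints}, because $G$ has solvable word problem.
\end{proof}

\subsection{Building subspaces with prescribed properties}
A \emph{computable dual pair} consists of two infinite-dimensional computable $\F_2$-vector spaces and a computable non-degenerate pairing between them. The following is an effective form of an argument of Mackey \cite{Ma}.

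\begin{lem}\label{lem:mackey}
Any two computable dual pairs are computably isomorphic.
\end{lem}
\begin{proof}
It suffices to compute dual bases of a given pair. Suppose that $v_1,\dots,v_r$ and $\lambda_1,\dots,\lambda_r$ satisfy $\lambda_i(v_j)=\delta_{ij}$. Take the first vector $v$ outside the span of the $v_i$, and put $v_{r+1}=v-\sum_i\lambda_i(v)v_i$. Search for $\lambda$ with $\lambda(v_{r+1})=1$, and put $\lambda_{r+1}=\lambda-\sum_i\lambda(v_i)\lambda_i$. Exchange the roles of the two spaces at every step, so that both get spanned.
\end{proof}

\begin{lem}\label{lem:U}
If $\overline X\le_eY$ and $\overline Y\le_eX$, there is a subspace $U\le V$ with $U\equiv_cX$, $U^\perp\equiv_cY$ and $U^{\perp\perp}=U$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:mackey}, we may build $U$ in a computable dual pair of our choice. Let $\Phi$ and $\Psi$ witness the two reductions. We first turn them into a graph; compare the use of maximal independent sets in \cite{AG}.

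Let $\mathcal I$ and $\mathcal J$ be disjoint copies of the set consisting of the finite subsets of $\N$ and a symbol $*$. Define a symmetric re relation $\sim$ between $\mathcal I$ and $\mathcal J$ as follows. Each copy of $*$ is related to everything on the other side. For finite sets $D\in\mathcal I$ and $D'\in\mathcal J$, put $D\sim D'$ if $(x,D_0')\in\Phi$ for some $x\in D$ and $D'_0\subseteq D'$, or if $(y,D_0)\in\Psi$ for some $y\in D'$ and $D_0\subseteq D$.

Call \emph{good} the finite subsets of $X$ in $\mathcal I$ and the finite subsets of $Y$ in $\mathcal J$. The empty sets are good, and the copies of $*$ are not. By the choice of $\Phi$ and $\Psi$,
\begin{equation}\label{eq:good}
\text{an element is good if and only if it is related to no good element.}
\end{equation}

Consider the sequences $(l_0;l_1,s_1;\dots;l_r,s_r)$, with $r\ge0$, in which the $l_k$ lie alternately in $\mathcal I$ and $\mathcal J$, and $l_{k-1}\sim l_k$ is enumerated within $s_k$ steps. They are the vertices of a computable forest, the parent being obtained by deleting the last pair. Call $l_r$ the label of the vertex. Take as bases of our two spaces the vertices labelled in $\mathcal I$ and those labelled in $\mathcal J$. Two vertices pair to $1$ if they are adjacent, and to $0$ otherwise.

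Suppose that the support of a vector $v$ contains a vertex $e$ labelled $l$, and that $l\sim l'$. Then $e$ has infinitely many children labelled $l'$, so one of them has no child in the support of $v$. This child pairs to $1$ with $v$. Taking $l'=*$ shows that the pairing is non-degenerate.

Let $U$ and $U'$ be spanned by the vertices with good labels in $\mathcal I$ and in $\mathcal J$ respectively. The preceding paragraph and \eqref{eq:good} give $U^\perp=U'$ and $U'^\perp=U$. A vector lies in $U$ exactly when $*$ is not a label of its support and all these labels are contained in $X$. Also, $x\in X$ exactly when the root labelled $\{x\}$ lies in $U$. Hence $U\equiv_cX$, and likewise $U'\equiv_cY$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
Proposition \ref{prop:constraints} shows that (1) implies (2). For the converse, apply Proposition \ref{prop:central} to the subspace given by Lemma \ref{lem:U}.
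\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:degrees}]
For (1), take $X$ and $Y$ co-re. For (2), take $X=A$ and $Y=\overline A\oplus\overline B$, with $A\le_TB$ re sets. Conversely, if $X$ is re, then $\overline Y\le_eX$ makes $Y$ co-re, and $\overline X\le_eY$ gives $X\le_TY$. For (3), let $B$ be re relative to $A$. Take $A\oplus\overline A$ and $A\oplus\overline A\oplus\overline B$, in either order. The condition is necessary by Proposition \ref{prop:constraints}.
\end{proof}

\section{Subgroups of right-angled Artin groups}

We write $A(C_n)$ for the right-angled Artin group of the cycle of length $n$.

\subsection{The square}
The group $A(C_4)$ is the direct product of two free groups of rank two. We use Mihailova's fiber products \cite{Mih}. The link between their first homology and the second homology of the quotient was exploited in \cite{BW,DR} for sequences of groups. We apply it to the finite index subgroups of one group.

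\begin{prop}\label{prop:square}
$A(C_4)$ has a finitely generated subgroup without CFQ.
\end{prop}
\begin{proof}
Homology is taken over $\F_2$, and $b_i$ denotes the dimension of $H_i$. Let $\mathcal F/C$ be a recursively presented group without CFQ, with $\mathcal F$ free of finite rank. By Higman's embedding theorem \cite{Hi}, $C$ is the kernel of a morphism $\theta$ from $\mathcal F$ to a finitely presented group $B$. In $\Gamma=\mathcal F\times B$, let $D_1=\mathcal F\times1$ and let $D_2$ be the graph of $\theta$. Then $D_1\cap D_2=C\times1$. The group
\[
Q=\langle\Gamma,a,b\mid[a,D_1],\ [b,D_2],\ [a,b]\rangle
\]
is finitely presented. It maps onto $\mathcal F$ by killing $B$, $a$ and $b$. For $U$ normal of finite index in $\mathcal F$, let $Q_U$ be its preimage, and let $M=\F_2[\mathcal F/U]$.

Suppose that the stable letter of an HNN extension of $\Gamma_0$ centralizes the edge group $D$ and acts trivially on $M$. Then the Mayer--Vietoris map $H_i(D;M)\to H_i(\Gamma_0;M)$ is the difference of two equal maps. So the $i$-th homology of the extension is $H_i(\Gamma_0;M)\oplus H_{i-1}(D;M)$.

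Now $Q$ is obtained from $\Gamma$ by two such extensions, over $D_1$ and then over $\langle D_2,a\rangle$. By Britton's lemma, $\langle D_2,a\rangle$ is itself such an extension of $D_2$ over $C$. Hence
\[
H_2(Q;M)\cong H_2(\Gamma;M)\oplus H_1(D_1;M)\oplus H_1(D_2;M)\oplus H_0(C;M).
\]
Shapiro's lemma and the K\"unneth formula turn this into
\begin{equation}\label{eq:b2}
b_2(Q_U)=b_2(B)+(b_1(B)+2)\,b_1(U)+[\mathcal F:CU].
\end{equation}

Write $Q=\mathcal E/N$ with $\mathcal E$ free of finite rank. The fiber product $P=\{(u,v):uN=vN\}\le\mathcal E\times\mathcal E$ is finitely generated \cite{Mih}, and it embeds in $A(C_4)$. Let $\mathcal E_U$ and $P_U$ be the preimages of $Q_U$ in $\mathcal E$ and $P$. Then $P_U\cong N\rtimes\mathcal E_U$, so $H_1(P_U)=H_1(N)_{Q_U}\oplus H_1(\mathcal E_U)$. The exact sequence
\[
0\to H_2(Q_U)\to H_1(N)_{Q_U}\to H_1(\mathcal E_U)\to H_1(Q_U)\to0
\]
gives
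\begin{equation}\label{eq:b1}
b_1(P_U)=b_2(Q_U)+2b_1(\mathcal E_U)-b_1(Q_U).
\end{equation}

Suppose that $P$ has CFQ. Let $\mathcal P$ be the free group on its generators, and $\mathcal U$ the preimage of $P_U$ in $\mathcal P$. From $U$ we can compute the finite group $\mathcal P/\mathcal U^2$, where $\mathcal U^2$ is generated by the squares. We can then find its largest marked quotient that is a quotient of $P$. This is $P/P_U^2$, whose order gives $b_1(P_U)$.

The numbers $b_1(U)$, $b_1(\mathcal E_U)$ and $b_1(Q_U)$ are computable by the Reidemeister--Schreier method. So \eqref{eq:b2} and \eqref{eq:b1} compute $[\mathcal F:CU]$, and thereby decide whether $C\le U$. This gives CFQ for $\mathcal F/C$, a contradiction.
\end{proof}

\subsection{Longer cycles}
We encode the machine by piecewise affine maps of $\Z$, following Conway \cite{Co}. The subgroup $H$ below is of the kind given by the horizontal surfaces in graph manifolds of Rubinstein and Wang \cite{RW}.

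Let $\mathcal L$ be the lamplighter group, generated by the shift $g$ and the commuting involutions $u_n=g^nu_0g^{-n}$. For $\mathcal A\subseteq\Z$, Dyson's group $\mathcal L(\mathcal A)$ is the double of $\mathcal L$ over $\langle u_n:n\in\mathcal A\rangle$. It has CFQ if and only if the image of $\mathcal A$ in $\Z/n$ is computable from $n$ \cite[\S5.2]{R}. We take $\mathcal A=\{2^i:i\in W\}$. For a prime $\ell$, some element of $\mathcal A$ is congruent to $1$ modulo $2^\ell-1$ if and only if $\ell\in W$. So $\mathcal L(\mathcal A)$ does not have CFQ.

\begin{prop}\label{prop:cycle}
For $r\ge2$, $A(C_{r+3})$ has a finitely generated subgroup without CFQ.
\end{prop}
\begin{proof}
\emph{A graph on copies of $\Z$.} Add to the machine of Lemma \ref{lem:machine} a state $s_*$, the instruction $(s_*,s_0,0,0,\{2,\dots,d\})$, and the instructions $(s_h,s_h,\varepsilon_l,0,\emptyset)$ for all $l$. The component of $(s_h,0)$ now contains $(s_*,y)$ exactly when $y=i\varepsilon_1$ with $i\in W$.

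Write $\mathbf p^y=\prod_lp_l^{y_l}$, where $p_1=2,\dots,p_d$ are the first primes. Form a graph on the pairs $(s,n)$ with $n\in\Z$: for each $I$, join $(s_I,\mathbf p^{\delta_I}m)$ to $(s_I',\mathbf p^{\delta_I'}m)$ whenever $m$ is divisible by no $p_l$ with $l\in Z_I$. The vertices $(s,\mathbf p^y)$ form a union of components, which is a copy of the configuration graph. So the component of $(s_h,1)$ contains $(s_*,n)$ exactly when $n\in\mathcal A$. Splitting $m$ into residue classes, we see that the edges fall into finitely many families
\[
\bigl\{\{(s,\alpha k+\beta),(s',\alpha'k+\beta')\}:k\in\Z\bigr\},\qquad\alpha,\alpha'\ge1 .
\]

\emph{An action.} Name the generators of $A(C_{r+3})$ in cyclic order $a,b_1,\dots,b_r,c,\tau$. Let $A$ be generated by all of them but $\tau$, and let $B=\langle a,c\rangle$. Then $A(C_{r+3})=\langle A,\tau\mid[\tau,B]\rangle$.

For each family take two copies of $\Z$, called blocks: one with state $s$ and modulus $\alpha$, and one with state $s'$ and modulus $\alpha'$. Take one more block $Y$, with state $s_*$ and modulus $1$. Let $X$ be the disjoint union of the blocks. The group $A$ acts on $X$ as follows.
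\begin{itemize}
\item $a$ permutes cyclically the blocks of each state, keeping the coordinate.
\item $b_1,\dots,b_{r-1}$ add $1$ in each block, and $b_r$ adds the modulus.
\item $c$ exchanges $\alpha k+\beta$ with $\alpha'k+\beta'$ in the two blocks of each family, for all $k$, and fixes all other points.
\end{itemize}
Consecutive generators commute, so this is an action. The orbits of $B$ correspond to the components of the graph. Let $x_0$ be the point $1$ of a block of state $s_h$, and let $H\le A$ be its stabilizer. Then $Bx_0\cap Y=\mathcal A$.

\emph{The group $H$ is finitely generated.} Put $b_0=a$ and $b_{r+1}=c$. The group $A$ splits as a segment of groups, with vertex groups $\langle b_{j-1},b_{j+1}\rangle\times\langle b_j\rangle$ for $1\le j\le r$, and edge groups $\langle b_j,b_{j+1}\rangle$ for $1\le j<r$. For $1\le j\le r$, the group $\langle b_j\rangle$ acts freely on $X$ with finitely many orbits. So $H$ acts on the Bass--Serre tree with finite quotient. Moreover, the stabilizer of a point of $X$ in the $j$-th vertex group projects isomorphically onto a finite index subgroup of $\langle b_{j-1},b_{j+1}\rangle$. Thus $H$ is the fundamental group of a finite graph of finitely generated groups.

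\emph{A map to the lamplighter group.} Lift the action to $X\times\mathcal L$. For $n\in Y$ put
\[
b_r(n,h)=(n+1,gh),\qquad c(n,h)=(n,u_nh).
\]
In all other cases the generators act only on the first coordinate. The relations still hold, because $gu_n=u_{n+1}g$. The formula $k(x_0,1)=(x_0,\theta(k))$ defines a morphism $\theta\colon H\to\mathcal L$. A word in $a$ and $c$, applied to $x_0$, picks up only factors $u_n$ with $n\in\mathcal A$. Each such $u_n$ is obtained by going to $n$, applying $c$ and returning. Hence $\theta(H\cap B)=\langle u_n:n\in\mathcal A\rangle$.

By Britton's lemma, the finitely generated group $D=\langle H,\tau H\tau^{-1}\rangle$ is the double of $H$ over $H\cap B$. Two morphisms $f_1,f_2$ from $\mathcal L$ to a finite group define a morphism on $\mathcal L(\mathcal A)$ if and only if $f_1\theta$ and $f_2\theta$ define a morphism on $D$. Since $\mathcal L$ has CFQ and $\mathcal L(\mathcal A)$ does not, $D$ does not have CFQ.
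\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:raag}]
If the graph has no induced cycle of length at least $4$, all finitely generated subgroups are finitely presented, by Droms \cite{Dr}. So they have CFQ. Otherwise the group contains some $A(C_n)$ with $n\ge4$, and Proposition \ref{prop:square} or \ref{prop:cycle} applies.
\end{proof}

\subsection{Dimension three}
Representations of $A(C_5)$ in dimension three were studied by Wang \cite{W}. We prove directly the statement that we need.

\begin{lem}\label{lem:pentagon}
$A(C_5)$ embeds in $\GL_3(\mathbb Q(x_1,x_2,x_3))$.
\end{lem}
\begin{proof}
Give $\mathbb Q^3$ the symmetric form of matrix $\operatorname{diag}(1,1,-1)$. Index by $\Z/5$ the vectors
\[
n_1=(-1,0,0),\ \ n_2=(0,-1,0),\ \ n_3=(4,0,3),\ \ n_4=(3,3,4),\ \ n_5=(0,4,3),
\]
and put $\phi_i=\langle n_i,\cdot\rangle/\langle n_i,n_i\rangle$. Call two indices \emph{distant} if they differ by $\pm2$. One checks that $\phi_i(n_{i\pm1})=0$, and that for distant $i,j$ we have $\phi_i(n_j)<0$ and $\phi_i(n_j)\phi_j(n_i)>1$. All the $\phi_i$ are negative at $v_0=(1,1,2)$.

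Let $P_i$ be the projection $v\mapsto\phi_i(v)n_i$, and let $Q_i=1-P_i$. Then $P_iP_{i\pm1}=0$. So we get a representation by sending the generator $g_i$ to $Q_i+s_iP_i$, where $(s_1,\dots,s_5)=(x_1,x_2,x_1,x_2,x_3)$.

Write a non-trivial element as $g_{i_r}^{k_r}\cdots g_{i_1}^{k_1}$ with $r$ minimal. After inverting it if necessary, some $k_u$ is positive. Let $\prec$ be the partial order on the positions generated by $u\prec v$ when $u<v$ and $i_u,i_v$ are equal or distant. The factors may be reordered along any linear extension of $\prec$. If $v$ covers $u$, they are consecutive in some linear extension, so $i_u$ and $i_v$ are distant by minimality of $r$. The image of our element is
\[
\sum_J\Bigl(\prod_{u\in J}s_{i_u}^{k_u}\Bigr)T_J ,
\]
where $J$ ranges over the sets of positions, and $T_J$ is the product with $P_{i_u}$ at the positions of $J$ and $Q_{i_u}$ elsewhere. Two incomparable positions are consecutive in some linear extension. So $T_J=0$ unless $J$ is a chain.

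The positions carrying a given variable form a chain. Hence exactly one chain $J$ gives the lexicographically largest monomial. It consists of the positions of $x_1$ with $k_u>0$, then those of $x_2$ with $k_u>0$ that are comparable with all positions already chosen, then likewise for $x_3$. This monomial is not $1$, so it suffices to show that $T_Jv_0\ne0$.

Order the positions by the number of elements of $J$ that are $\preceq$ them, and refine this to a linear extension. Then every position that comes after an element $u$ of $J$ is $\succ u$. Apply the factors of $T_J$ to $v_0$ one at a time, rescaling the vector to $n_{i_u}$ after each $u\in J$. We claim that on reaching any position $v$, the form $\phi_{i_v}$ is negative on the current vector.

Let $z$ be the current vector, with $\phi_l(z)<0$. We have $\phi_l(Q_lz)=0$, and for $m\ne l$,
\[
\phi_m(Q_lz)=\phi_m(z)-\phi_l(z)\phi_m(n_l)\le\phi_m(z),
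\]
with strict inequality when $m$ and $l$ are distant. Suppose that all the $\phi_m(z)$ are $\le0$, or that $z=n_i$ with $i$ distant from $l$. Then all the $\phi_m(Q_lz)$ are $\le0$, and those with $m$ distant from $l$ are negative. In the second case this uses $\phi_i(n_l)\phi_l(n_i)>1$.

So, as long as the claim holds, after a position $u$ every $\phi_m$ with $m$ distant from $i_u$ is negative. It stays negative until we meet the letter $m$ or an element of $J$. If $v$ is minimal for $\prec$, neither the letter $i_v$ nor an element of $J$ has been met, and $\phi_{i_v}$ has been negative from the start. Otherwise $v$ covers some position $u$, which we can choose $\succeq$ the last element of $J$ before $v$, if there is one. Then $i_u$ is distant from $i_v$, and neither the letter $i_v$ nor an element of $J$ occurs strictly between $u$ and $v$. The claim follows by induction. After each position some $\phi_m$ is negative, so the vector never vanishes.
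\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:linear}]
If $K$ is algebraic over a finite field, its finitely generated linear groups are finite. Otherwise, Theorem \ref{thm:solv} applies in positive characteristic. In characteristic $0$, Proposition \ref{prop:square} applies, since $A(C_4)$ embeds in $\mathrm{SL}_2(\Z)\times\mathrm{SL}_2(\Z)\le\GL_4(K)$. The statement about $\GL_3$ follows from Proposition \ref{prop:cycle} and Lemma \ref{lem:pentagon}.
\end{proof}

By Theorem \ref{thm:solv}, an example in one of the remaining cases could not be virtually solvable.

\begin{problem}\label{pb}
Is there a finitely generated group without CFQ in $\GL_2(K)$ for some field $K$, in $\GL_3(\mathbb Q)$, or in $\GL_3(\F_p(x))$?
\end{problem}

\end{document}
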